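\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[Generic multiplication for arbitrary quivers]{A generic multiplication in quantised Schur algebras of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
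\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\dimv}{\underline{\dim}\,}

\begin{document}

\begin{abstract}
We attach quantised Schur algebras to an arbitrary finite quiver and define a generic
multiplication for them. We prove that the generic algebra is always a quotient of the
specialisation at $q=0$. As a special case we prove Reineke's conjecture that the composition
algebra of any quiver at $q=0$ maps onto the algebra of its composition monoid. For an acyclic
quiver, all these quotient maps are isomorphisms if and only if the quiver is Dynkin. They are
also isomorphisms for oriented cycles, which recovers the geometric realisation of the whole
$0$-Schur algebra, and for a class of wild quivers. Finally, we embed the composition monoid in
the canonical basis and deduce that it is independent of the ground field.
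\end{abstract}

\maketitle

\section*{Introduction}

The quantised Schur algebras $S_q(n,r)$ of R. Dipper and G. James \cite{DJ} are defined over
$\Z[q]$. Their specialisations at $q=0$ are the $0$-Schur algebras \cite{Donkin}. By the work of
A. A. Beilinson, G. Lusztig and R. MacPherson \cite{BLM}, $S_q(n,r)$ is a convolution algebra on
pairs of partial flags.

In \cite{Su} X. Su considered pairs in which one flag contains the other. She viewed them as
projective resolutions for the linearly oriented quiver of type $\mathbb{A}$, and replaced the
convolution of two orbits by the dense orbit in its support. Her main theorem says that this
generic multiplication realises the positive part of the $0$-Schur algebra, as a quotient of the
algebra of M. Reineke's monoid of generic extensions \cite{Re1}. B. T. Jensen and Su \cite{JS}
extended the realisation to the whole $0$-Schur algebra; see also \cite{DY}.

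For general quivers the comparison has been studied at the level of Hall algebras. Reineke
\cite{Re2} defined the composition monoid $\CM(Q)$ of a quiver $Q$ and showed that it satisfies the
quantum Serre relations at $q=0$. These relations do not define the specialisation $C_0(Q)$ of the
composition algebra in general. He conjectured that there is nevertheless a homomorphism
$$\Phi: C_0(Q)\rightarrow \Q\,\CM(Q)$$
sending simples to simples (\cite{Re1,Re2}; we follow the formulation in \cite[Chapter 1]{Wolf}).
The map exists and is an isomorphism for Dynkin quivers and oriented cycles
\cite{Re1,Wolf,WolfCyc}. A. Hubery \cite{Hubery} constructed it for the Kronecker quiver, and
S. Wolf \cite{Wolf} for all acyclic extended Dynkin quivers; there it has a non-zero kernel. These
proofs use the classification of representations. To our knowledge the conjecture has remained open
for wild quivers.

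Our purpose is to extend the comparison in \cite{Su} to all quivers. For a finite quiver $Q$ and a
suitable set $\Lambda$ of projective modules we define a Schur algebra $S_q^+(Q,\Lambda)$ and a
generic algebra $G^+(Q,\Lambda)$. The main result, Theorem \ref{main}, gives a surjective
homomorphism
$$S_0^+(Q,\Lambda)\rightarrow G^+(Q,\Lambda)$$
over $\Z$, with no hypothesis on $Q$ or on the characteristic. The same argument proves Reineke's
conjecture in full (Theorem \ref{reineke}). It uses neither Hall polynomials nor a classification
of modules. Instead, Verdier duality exchanges $q=0$ with $q=\infty$, where point counts detect
generic points. We then ask when the map is an isomorphism, as it is in \cite{Su}. For acyclic $Q$
this holds for all $\Lambda$ exactly when $Q$ is Dynkin. It also holds for oriented cycles, and this
case contains the theorem of Jensen and Su. It holds as well for the wild quivers having at least
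two loops at every vertex.

The sections are arranged as follows. Section 1 introduces the Schur algebras of a quiver, and
Section 2 recalls Reineke's monoid. The generic multiplication is defined in Section 3. In Section 4
we compare it with the specialisation at $q=0$ and study when the two agree. In Section 5 we relate
the composition monoid to Lusztig's canonical basis. This shows that the monoid is independent of
the ground field, which Wolf \cite{Wolf} proved for extended Dynkin quivers.

\section{$q$-Schur algebras of quivers as quotients of Hall algebras}

Throughout, $Q$ is a finite quiver with vertex set $I$. Loops and oriented cycles are allowed, and
Dynkin quivers need not be connected. Apart from the projective modules below, modules are finite
dimensional nilpotent representations of $Q$. Let $S_i$ be the simple module at $i$, with dimension
vector $\epsilon_i$. The Euler form
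$$\langle d,e\rangle=\sum_i d_ie_i-\sum_{i\rightarrow j}d_ie_j$$
computes $\dim\Hom-\dim\Ext^1$. We order $\Z^I$ componentwise and put
$$\tp(M)=(\dim\Hom(M,S_i))_{i\in I},\qquad \partial d=(\langle d,\epsilon_i\rangle)_{i\in I}.$$

\subsection{Hall algebras}
For a finite field $K$, let $H_K$ be the ring of integer valued functions on isomorphism classes of
modules over $K$, with product
$$(fg)(X)=\sum_{N\subseteq X}f(X/N)g(N).$$
Denote by $u_M$ the characteristic function of $M$.

A \emph{word} is a finite sequence $w=(a^1,\dots,a^s)$ of non-zero elements of $\N^I$, and its
degree is $|w|=\sum_t a^t$. There are finitely many words of each degree. A filtration of type $w$
is a chain of submodules $X=F^0\supset\dots\supset F^s=0$ in which $F^{t-1}/F^t$ is semisimple of
dimension vector $a^t$. Let $u_w(X)$ be the number of such filtrations. Then $u_wu_{w'}=u_{ww'}$.

We regard $u_w$ as an element of $\prod_K H_K$, the product being over all finite fields, and put
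$q=(|K|)_K$. Let $H_q(Q)$ be the $\Z[q]$-span of the $u_w$. A word is \emph{simple} if each of its
letters is some $\epsilon_i$. If $Q$ has no loops, the $\Q[q]$-span $C_q(Q)$ of the $u_w$ with $w$
simple is the generic composition algebra. By Green's theorem \cite{Green}, over $\Q(q)$ it is
defined by the untwisted quantum Serre relations. Its component of degree $d$ is free of rank
$\dim U_d^+$, where $U^+$ is the positive part of the quantised enveloping algebra. For each of our
algebras, a subscript $0$ denotes the quotient by $q$.

If $Q$ is acyclic, number the vertices $1,\dots,n$ so that arrows go from smaller to larger
vertices. Put $\omega(e)=(e_1\epsilon_1,\dots,e_n\epsilon_n)$, with zero letters omitted. Every
module of dimension vector $e$ has exactly one filtration of type $\omega(e)$.

\subsection{The map $\theta$}
Let $P_i$ be the projective cover of $S_i$ over the completed path algebra, and let
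$P(\lambda)=\bigoplus_i P_i^{\lambda_i}$ for $\lambda\in\N^I$. A module $M$ is a quotient of
$P(\lambda)$ if and only if $\tp(M)\leq\lambda$. Any two surjections $P(\lambda)\rightarrow M$
differ by an automorphism of $P(\lambda)$. Their kernel is isomorphic to
$P(\lambda-\partial\,\dimv M)$, because $\rad P_i\cong\bigoplus_{i\rightarrow j}P_j$. Thus pairs
$(\lambda,M)$ with $\tp(M)\leq\lambda$ classify pairs of projective modules $P\supseteq P'$ with
$P/P'$ of finite length.

We fix a set $\Lambda\subseteq\N^I$ which is \emph{closed}, meaning that
$\lambda-\partial\epsilon_i\in\Lambda$ whenever $\lambda\in\Lambda$ and $\lambda_i>0$. For instance,
$\Lambda$ may be the set of types of the submodules of finite colength in one module $P(\lambda)$.

\begin{lemma}\label{tops}
Let $\lambda\in\Lambda$, let $M$ and $N$ be modules, and put $\mu=\lambda-\partial\,\dimv M$. There is
an exact sequence $0\rightarrow N\rightarrow X\rightarrow M\rightarrow 0$ with $\tp(X)\leq\lambda$
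if and only if $\tp(M)\leq\lambda$ and $\tp(N)\leq\mu$. In this case $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
Any such extension gives exact sequences
$$0\rightarrow\Hom(M,S_i)\rightarrow\Hom(X,S_i)\rightarrow\Hom(N,S_i)\rightarrow\Ext^1(M,S_i).$$
Hence $\tp(X)_i\geq\max\{\tp(M)_i,\ \tp(N)_i+\langle\dimv M,\epsilon_i\rangle\}$, with equality when
the last map has maximal rank. The path algebra is hereditary, so the map
$$\Ext^1(M,N)\rightarrow\Ext^1(M,N/\rad N)=\bigoplus_i\Hom\big(\Hom(N,S_i),\Ext^1(M,S_i)\big)$$
is onto. So we can achieve maximal rank for all $i$ at once, which proves the equivalence. If
$M=S_i$, then $\lambda_i>0$ and so $\mu\in\Lambda$. The general case follows by induction on the
length of $M$.
\end{proof}

For $K$ finite, consider the integer valued functions on the pairs $(\lambda,M)$ with
$\lambda\in\Lambda$ and $\tp(M)\leq\lambda$. By Lemma \ref{tops} they form a ring $\mathcal{S}_K$
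under
$$(fg)(\lambda,X)=\sum_{N\subseteq X}f(\lambda,X/N)\,g(\lambda-\partial\,\dimv X/N,\,N).$$
This is the convolution over chains $P\supseteq P'\supseteq P''$. The formula
$\theta(f)(\lambda,M)=f(M)$ defines a ring homomorphism $\theta:H_K\rightarrow\mathcal{S}_K$. Put
$l_w=\theta(u_w)$, and let $1_\lambda$ be the characteristic function of $(\lambda,0)$. Then
\begin{equation}\label{rule}
l_wl_{w'}=l_{ww'},\qquad
(1_\lambda l_w)(1_\mu l_{w'})=\delta_{\mu,\lambda-\partial|w|}\,1_\lambda l_{ww'}.
\end{equation}

\begin{definition}
The non-negative Schur algebra $S_q^{\geq0}(Q,\Lambda)$ is the $\Z[q]$-span of the elements
$1_\lambda l_w$ in $\prod_K\mathcal{S}_K$. The positive Schur algebra $S_q^+(Q,\Lambda)$ is the
$\Z[q]$-span of the elements $l_w$.
\end{definition}

\begin{example}\label{examples}
(1) Let $Q$ be $1\rightarrow\dots\rightarrow n-1$ and $\Lambda=\{\lambda\mid\sum\lambda_i\leq r\}$.
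The submodules of $P_1^r$ are the $n$-step flags in $K^r$. Here $S_q^+(Q,\Lambda)$ is the algebra
$S_q^+(n,r)$ of \cite{Su}, and $S_q^{\geq0}(Q,\Lambda)$ is the upper triangular part of $S_q(n,r)$.

(2) Let $Q$ be the oriented cycle with vertex set $\Z/n\Z$ and
$\Lambda=\{\lambda\mid\sum\lambda_i=r\}$. The modules $P(\lambda)$ are the chains $L=(L_i)_{i\in\Z}$ of
$K[[t]]$-lattices in $K((t))^r$ with $L_{i-1}\subseteq L_i$ and $tL_i=L_{i-n}$. Here
$\lambda_i=\dim L_i/L_{i-1}$.

(3) For any $Q$, we have $S_q^+(Q,\N^I)=H_q(Q)$.
\end{example}

\section{A monoid given by families of extensions}

In this section we recall the monoid of \cite{Re2}. From now on $k$ is an algebraically closed field.

Let $R_d=\prod_{i\rightarrow j}\Hom_k(k^{d_i},k^{d_j})$, with its action of
$\gl_d=\prod_i\gl(d_i)$. For subsets $Z\subseteq R_d$ and $Z'\subseteq R_e$, let
$Z\ast Z'\subseteq R_{d+e}$ be the set of representations with a subrepresentation in $Z'$ and
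corresponding quotient in $Z$, up to isomorphism. This operation is associative.

Let $w=(a^1,\dots,a^s)$ have degree $d$. Let $Y_w$ be the variety of pairs $(x,F)$, where $x\in R_d$
and $F$ is a filtration of type $w$ of $x$. It is a vector bundle over a product of partial flag
varieties. So it is defined over $\Z$, and over every field it is smooth and geometrically
irreducible. The projection $\pi_w:Y_w\rightarrow R_d$ is proper, and
$$u_w(x)=|\pi_w^{-1}(x)(K)|\qquad\mbox{for } x\in R_d(K),$$
where $u_w(x)=0$ if $x$ is not nilpotent. The image $\E_w$ of $\pi_w$ is closed, irreducible and
$\gl_d$-stable, and $\E_w\ast\E_{w'}=\E_{ww'}$.

\begin{definition}
Let $\M(Q)$ be the monoid of all the varieties $\E_w$ under $\ast$. If $Q$ has no loops, the
composition monoid $\CM(Q)$ of \cite{Re2} is the submonoid of the $\E_w$ with $w$ simple.
\end{definition}

If $Q$ is acyclic, then $\M(Q)=\CM(Q)$. Indeed, the semisimple modules are those with a composition
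series whose factors, read from the top, have weakly decreasing vertices.

For $\lambda\in\Z^I$, let $R_d^\lambda$ be the open subset on which each map
$\bigoplus_{j\rightarrow i}k^{d_j}\rightarrow k^{d_i}$ has rank at least $d_i-\lambda_i$. A module
lies in it if and only if its top is at most $\lambda$. Put $Z^\lambda=Z\cap R_d^\lambda$, and put
$R_d^\Sigma=\bigcup_{\lambda\in\Sigma}R_d^\lambda$ for $\Sigma\subseteq\N^I$. These open subsets are
defined over $\Z$.

\begin{lemma}\label{fields}
(1) Whether $\E_w^\lambda$ is empty does not depend on $k$.

(2) Whether $\E_w=\E_{w'}$ depends only on the characteristic of $k$. The answer in characteristic
$0$ agrees with the answer in all sufficiently large characteristics.
\end{lemma}

\begin{proof}
The variety $\E_w$ is the $\gl_d$-saturation of a coordinate subspace of $R_d$. The generic rank of
a matrix with prescribed zeros and independent remaining entries does not depend on the field. This
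gives (1). The equality in (2) is a first order sentence in the language of rings, so the Lefschetz
principle applies.
\end{proof}

\section{A generic multiplication in $q$-Schur algebras of quivers}

\subsection{Families of pairs and families of modules}\label{dictionary}
We first translate between pairs of projective modules and modules, as in \cite[Section 3.1]{Su}.
Consider the variety of pairs $(x,\eta)$, where $x\in R_d$ is nilpotent and
$\eta:P(\lambda)\rightarrow x$ is a surjective homomorphism. It is a principal $\gl_d$-bundle over
the variety of submodules $P'\subseteq P(\lambda)$ with quotient of dimension vector $d$. It is also
an open subset of a trivial vector bundle over the nilpotent part of $R_d^\lambda$, and its fibres
there are single $\mathrm{Aut}\,P(\lambda)$-orbits. So stable families of submodules $P'$ correspond
to stable families of modules in $R_d^\lambda$. The correspondence preserves orbits, closures and
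irreducibility.

If $Z\in\M(Q)$ and $Z^\lambda\neq\emptyset$, let $e_{\lambda,Z}$ be the irreducible family of pairs
$P(\lambda)\supseteq P'$ corresponding to $Z^\lambda$. Since $Z^\lambda$ is dense in $Z$, this family
determines $Z$. Put $e_{\lambda,Z}=0$ if $Z^\lambda=\emptyset$.

\begin{proposition}\label{compose}
Let $Z,Z'\in\M(Q)$ with $Z\subseteq R_d$. Let $\lambda\in\Lambda$ and $\mu=\lambda-\partial d$. Then
$(Z\ast Z')^\lambda=(Z^\lambda\ast Z'^{\,\mu})^\lambda$. This set is non-empty if and only if both
$Z^\lambda$ and $Z'^{\,\mu}$ are non-empty, and then $\mu\in\Lambda$.
\end{proposition}

\begin{proof}
This is Lemma \ref{tops}, applied to the modules in $Z$ and $Z'$.
\end{proof}

\subsection{The generic algebras}
By Proposition \ref{compose}, $e_{\lambda,Z\ast Z'}$ is the family of pairs $P\supseteq P''$ for which
there is a $P'$ with $(P,P')\in e_{\lambda,Z}$ and $(P',P'')\in e_{\mu,Z'}$. We therefore define the
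\emph{generic multiplication} by
\begin{equation}\label{generic}
e_{\lambda,Z}\circ e_{\mu,Z'}=\delta_{\mu,\lambda-\partial d}\;e_{\lambda,Z\ast Z'}
\qquad(Z\subseteq R_d).
\end{equation}
Let $G^{\geq0}(Q,\Lambda)$ be the free $\Z$-module on the non-zero $e_{\lambda,Z}$ with
$\lambda\in\Lambda$. Let $G^+(Q,\Lambda)$ be the $\Z$-span of the formal sums
$l_Z=\sum_{\lambda\in\Lambda}e_{\lambda,Z}$.

Suppose that there are finitely many nilpotent orbits in each $R_d$. Then each family is the closure
of one orbit, and $\circ$ selects the dense orbit in the composite of two orbits. So in Example
\ref{examples}(1) our two algebras are the integral forms of the algebras $S_0^+$ and $S_0^{++}$ of
\cite{Su}.

\begin{theorem}\label{algebra}
The product $\circ$ is associative on $G^{\geq0}(Q,\Lambda)$ and on $G^+(Q,\Lambda)$. The map
$Z\mapsto l_Z$ is a surjective homomorphism $\Z\M(Q)\rightarrow G^+(Q,\Lambda)$. Its kernel is
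spanned by the $Z$ for which $Z^\lambda=\emptyset$ for all $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
By Proposition \ref{compose}, formula (\ref{generic}) remains true when a factor is zero. So
associativity follows from that of $\ast$. Summing (\ref{generic}) over $\lambda$ and $\mu$ gives
$l_Z\circ l_{Z'}=l_{Z\ast Z'}$. The non-zero $l_Z$ have disjoint supports, so they are linearly
independent.
\end{proof}

\section{The generic algebras as quotients of $0$-Schur algebras}

We first construct the comparison map for every quiver, and then study when it is an isomorphism.

\subsection{Relations between point counts at $q=0$}
The next result is an analogue, for counting functions, of the theorem of M. Larsen and V. Lunts
\cite{LL} on the Grothendieck ring of varieties modulo the affine line. The duality in the proof is
the $\ell$-adic counterpart of the involution of F. Bittner \cite{Bittner}. We use two facts about a
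variety $X$ over $\F_p$, where $K$ runs through the finite extensions of $\F_p$.

\begin{itemize}
\item[(a)] A class in the Grothendieck group of $D^b_c(X,\Ql)$ is zero if its Frobenius trace
function vanishes on $X(K)$ for all $K$ \cite[Th\'eor\`eme 1.1.2]{Laumon}.
\item[(b)] As $|K|\rightarrow\infty$, the ratio $|X(K)|/|K|^n$ tends to $1$ if $X$ is geometrically
irreducible of dimension $n$, and to $0$ if $\dim X<n$ \cite{LW}.
\end{itemize}

\begin{proposition}\label{key}
Let $X$ be a variety over $\F_p$. For $1\leq j\leq m$, let $\pi_j:Y_j\rightarrow X$ be a proper
morphism with image $Z_j$, where $Y_j$ is smooth and geometrically irreducible. Suppose that
$c_1,\dots,c_m\in\Q[q]$ satisfy
$$\sum_j c_j(|K|)\,|\pi_j^{-1}(x)(K)|=0$$
for all finite extensions $K$ of $\F_p$ and all $x\in X(K)$. Then, for every closed subset
$Z\subseteq X$,
$$\sum_{j:\,Z_j=Z}c_j(0)=0.$$
\end{proposition}

\begin{proof}
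We may assume that $c_j=\sum_s c_{js}q^s$ with $c_{js}\in\Z$. Put $n_j=\dim Y_j$. By the trace
formula and (a),
$$\sum_{j,s}c_{js}\,[R\pi_{j*}\Ql(-s)]=0$$
in the Grothendieck group. Since $\pi_j$ is proper and $Y_j$ is smooth, the Verdier dual of
$R\pi_{j*}\Ql(-s)$ is $R\pi_{j*}\Ql(s+n_j)[2n_j]$. Dualising the relation and taking traces, we obtain
$$\sum_j c_j(|K|^{-1})\,|K|^{-n_j}\,|\pi_j^{-1}(x)(K)|=0.$$
Now sum over $x\in Z(K)$. This gives
$$\sum_j c_j(|K|^{-1})\,\frac{|\pi_j^{-1}(Z)(K)|}{|K|^{n_j}}=0.$$
If $Z_j\subseteq Z$, then $\pi_j^{-1}(Z)=Y_j$. Otherwise $\pi_j^{-1}(Z)$ is a proper closed subset of
$Y_j$. Letting $|K|\rightarrow\infty$ and using (b), we find that
$$\sum_{j:\,Z_j\subseteq Z}c_j(0)=0.$$
This holds for every closed $Z$. The result follows by induction on the finite set
$\{Z_1,\dots,Z_m\}$, ordered by inclusion.
\end{proof}

\begin{corollary}\label{relations}
Let $d\in\N^I$ and $\Sigma\subseteq\N^I$. Suppose that polynomials $c_w\in\Q[q]$, indexed by the words
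of degree $d$, satisfy $\sum_w c_w(|K|)u_w(x)=0$ for all finite fields $K$ and all
$x\in R_d^\Sigma(K)$. Then
$$\sum_{w:\,\E_w=Z}c_w(0)=0$$
for every $Z\in\M(Q)$ which meets $R_d^\Sigma$.
\end{corollary}

\begin{proof}
Only finitely many words are involved, so by Lemma \ref{fields} we may assume that
$k=\overline{\F}_p$. Take $X=R_d^\Sigma$ over $\F_p$. Words with $\E_w\cap X=\emptyset$ contribute
nothing to the hypothesis or to the conclusion. For each other word, $\pi_w^{-1}(X)$ is a non-empty
open subset of $Y_w$. So it is smooth and geometrically irreducible, and it is proper over $X$. Its
image $\E_w\cap X$ is dense in $\E_w$, and hence determines $\E_w$. Now apply Proposition \ref{key}.
\end{proof}

\subsection{The homomorphisms $\Gamma$ and $\Phi$}

\begin{theorem}\label{main}
Let $Q$ be any finite quiver and $\Lambda$ any closed set. There are surjective homomorphisms of
$\Z$-algebras
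$$\Gamma:S_0^{\geq0}(Q,\Lambda)\rightarrow G^{\geq0}(Q,\Lambda),\qquad 1_\lambda l_w\mapsto e_{\lambda,\E_w},$$
$$\Gamma^+:S_0^+(Q,\Lambda)\rightarrow G^+(Q,\Lambda),\qquad l_w\mapsto l_{\E_w}.$$
\end{theorem}

\begin{proof}
Define $\Gamma$ on $S_q^{\geq0}(Q,\Lambda)$ by
$$\sum c_{\lambda,w}(q)\,1_\lambda l_w\mapsto\sum c_{\lambda,w}(0)\,e_{\lambda,\E_w}.$$
We must show that this is well defined. A relation between the $1_\lambda l_w$ splits into relations
with $\lambda$ and $d=|w|$ fixed. Such a relation says that $\sum_w c_{\lambda,w}(|K|)u_w$ vanishes on
$R_d^\lambda(K)$ for all $K$. By Corollary \ref{relations} with $\Sigma=\{\lambda\}$, the coefficient
of each basis element $e_{\lambda,Z}$ in its image is zero.

The map kills the multiples of $q$, and it is onto by construction. It is multiplicative by
(\ref{rule}) and (\ref{generic}). The proof for $\Gamma^+$ is the same, with $\Sigma=\Lambda$.
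\end{proof}

\begin{theorem}[Reineke's conjecture]\label{reineke}
For every finite quiver $Q$ without loops there is a surjective algebra homomorphism
$\Phi:C_0(Q)\rightarrow\Q\,\CM(Q)$ with $\Phi(u_{S_i})=\E_{(\epsilon_i)}$. Its kernel is spanned by the
differences $u_w-u_{w'}$ with $w,w'$ simple and $\E_w=\E_{w'}$.
\end{theorem}

\begin{proof}
By Corollary \ref{relations} with $\Sigma=\N^I$, the rule $\sum c_w(q)u_w\mapsto\sum c_w(0)\E_w$ is well
defined on $C_q(Q)$. It is multiplicative and kills $qC_q(Q)$. The induced map sends the spanning
set $\{u_w\}$ of $C_0(Q)$ onto a basis, which gives the remaining claims.
\end{proof}

\subsection{Geometric realisations of $0$-Schur algebras}
For a Dynkin quiver or an oriented cycle, the isomorphism classes of modules are indexed
independently of the field, and Hall polynomials over $\Z$ exist \cite{RingelBanach,Guo}. The next
lemma is known (see \cite{Re3} for Dynkin quivers), and we include a proof.

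\begin{lemma}\label{words}
Let $Q$ be a Dynkin quiver or an oriented cycle. For each module $M$ there is a word $w(M)$ such that
$\E_{w(M)}=\overline{\Orb}_M$ over every algebraically closed field, and $u_{w(M)}(M)=1$ over every
finite field.
\end{lemma}

\begin{proof}
For a cycle, let $w(M)$ be the type of the radical filtration of $M$. A filtration $F$ of this type
on a module $N$ satisfies $F^t\supseteq\rad^tN$. So $u_{w(M)}(M)=1$, and
$\dimv\rad^tN\leq\dimv\rad^tM$ for all $N\in\E_{w(M)}$. Equality for all $t$ is an open condition on
$\E_{w(M)}$, and it is equivalent to $N\cong M$. Hence $\Orb_M$ is dense.

For a Dynkin quiver, order the indecomposable modules $U_1,\dots,U_m$ so that $\Hom(U_t,U_s)=0$ for
$s<t$ and $\Ext^1(U_s,U_t)=0$ for $s\leq t$. Write $M=\bigoplus M_s$ with $M_s$ a power of $U_s$, and
put $w=w(M)=\omega(\dimv M_1)\cdots\omega(\dimv M_m)$. Then $Y_w$ parametrises representations with a
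filtration whose factors have dimension vectors $\dimv M_s$. The $M_s$ are rigid, so the points with
factors $M_s$ form a dense open subset. By the vanishing of $\Ext^1$ and $\Hom$, this subset is a
single orbit, which maps bijectively onto $\Orb_M$. So $\E_w=\overline{\Orb}_M$ and
$\dim Y_w=\dim\Orb_M$. Every orbit of $Y_w$ over $\Orb_M$ is therefore dense. Thus the obvious
filtration is the only one of type $w$ on $M$.
\end{proof}

For $\Lambda=\N^I$, the statement on $\Gamma^+$ in the next theorem is due to Reineke and Wolf
\cite{Re1,Wolf,WolfCyc}. For Example \ref{examples}(1) it is the main theorem of \cite{Su}.

\begin{theorem}\label{finite}
If $Q$ is a Dynkin quiver or an oriented cycle, then $\Gamma$ and $\Gamma^+$ are isomorphisms for
every $\Lambda$. The non-zero elements $1_\lambda l_{w(M)}$ and $l_{w(M)}$ form multiplicative bases of
$S_0^{\geq0}(Q,\Lambda)$ and $S_0^+(Q,\Lambda)$, respectively.
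\end{theorem}

\begin{proof}
Each $u_w$ is a $\Z[q]$-combination of the $u_M$, because Hall polynomials exist. By Lemma
\ref{words},
\begin{equation}\label{triangular}
u_{w(M)}=u_M+\sum_N h_{MN}(q)\,u_N,
\end{equation}
where $N$ runs over the proper degenerations of $M$. These satisfy $\dim\End N>\dim\End M$ and
$\tp(N)\geq\tp(M)$. Hence the $u_M$ and the $u_{w(M)}$ are both $\Z[q]$-bases of $H_q(Q)$, and
$1_\lambda l_{w(M)}=0$ unless $\tp(M)\leq\lambda$. So the $1_\lambda l_{w(M)}$ with
$\tp(M)\leq\lambda$ span $S_0^{\geq0}(Q,\Lambda)$. The map $\Gamma$ sends them to distinct basis
elements $e_{\lambda,\overline{\Orb}_M}$, so it is injective. The same argument applies to $\Gamma^+$.
\end{proof}

The two-sided theorem of \cite{JS}, and its affine version, follow from the case of a cycle. Let
$\widehat S_q(n,r)$ be the affine $q$-Schur algebra \cite{LuAff}. It is the convolution algebra over
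$\Z[q]$ with basis the $\gl_r(K((t)))$-orbits of pairs $(L,L')$ of lattice chains. The orbits with
$L_0=L_0'$ span $S_q(n,r)$. Let $\widehat G(n,r)$ be the free $\Z$-module on all the orbits. The
product of two orbits in it is the dense orbit in their composite, or zero if the composite is
empty. The orbits with $L_0=L_0'$ span the algebra $G(n,r)$ of \cite{JS}. These products can also
be approached through the Demazure product of double cosets, for which see \cite{EK}.

\begin{corollary}\label{affine}
There is an isomorphism $\widehat S_0(n,r)\cong\widehat G(n,r)$, and it restricts to an isomorphism
$S_0(n,r)\cong G(n,r)$.
\end{corollary}

\begin{proof}
Take $Q$ and $\Lambda$ as in Example \ref{examples}(2). By (\ref{triangular}) and Section
\ref{dictionary}, the orbits with $L'\subseteq L$ span $S_q^{\geq0}(Q,\Lambda)$ and
$G^{\geq0}(Q,\Lambda)$, respectively. Let $z$ be the sum of the orbits of the pairs $(L,tL)$. For
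either product, multiplication by $z$ on either side sends the orbit of $(L,L')$ to that of
$(L,tL')$. Moreover $t^mL'\subseteq L$ for large $m$. So the product on $\widehat G(n,r)$ is well
defined, and
$$\widehat S_0(n,r)=S_0^{\geq0}(Q,\Lambda)[z^{-1}],\qquad \widehat G(n,r)=G^{\geq0}(Q,\Lambda)[z^{-1}].$$

Let $L=P(\lambda)$ and $M=L/tL=L/\rad^nL$. A module in $\E_{w(M)}^\lambda$ is a quotient of $L$ of
Loewy length at most $n$ and dimension $\dim M$, so it is isomorphic to $M$. Hence
$1_\lambda l_{w(M)}$ is the orbit of $(L,tL)$, and $\Gamma(z)=z$. Thus $\Gamma$ extends to the first
isomorphism.

Finally, $zS_0(n,r)$ and $zG(n,r)$ are spanned by the orbits with $L_0'=tL_0$. These satisfy
$L'\subseteq L$, and the condition says that $(L/L')_0$ has dimension $r$ and is killed by $t$. It is
preserved under degeneration, so (\ref{triangular}) gives $\Gamma(zS_0(n,r))=zG(n,r)$.
\end{proof}

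The realisation is also exact for some wild quivers. The dimension estimate below is of the kind
used by Lusztig for quivers with loops \cite{LuTight}.

\begin{theorem}\label{loops}
If $Q$ has at least two loops at every vertex, then $\Gamma$ and $\Gamma^+$ are isomorphisms for every
$\Lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{fields}(1), $1_\lambda l_w=0$ whenever $\E_w^\lambda=\emptyset$. So it suffices to show
that $\E_w=\E_{w'}$ implies $u_w=u_{w'}$.

For $w=(a^1,\dots,a^m)$ put $n_{ij}(w)=\sum_{s<t}a^s_ia^t_j$. Then
$$\dim Y_w=\sum_i n_{ii}(w)+\sum_{i\rightarrow j}n_{ij}(w).$$
Let $F$ and $F'$ be graded flags of types $w$ and $w'$, and choose a homogeneous basis adapted to
both. Each basis vector $b$ has a level $h(b)$ in $F$ and a level $h'(b)$ in $F'$. Let $c_{ij}$ be
the number of pairs $(b,b')$ of basis vectors at $i$ and $j$ with $h(b)<h(b')$ and $h'(b)<h'(b')$.
Put
$$\gamma_{ij}=\tfrac12\big(n_{ij}(w)+n_{ij}(w')\big)-c_{ij}\geq0.$$
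The orbit of $(F,F')$ has dimension $\sum_i(n_{ii}(w)+n_{ii}(w')-c_{ii})$. The representations
compatible with both flags form a vector space of dimension $\sum_{i\rightarrow j}c_{ij}$. So the
corresponding stratum of $Y_w\times_{R_d}Y_{w'}$ has dimension
$$\tfrac12(\dim Y_w+\dim Y_{w'})+\sum_i\gamma_{ii}-\sum_{i\rightarrow j}\gamma_{ij}.$$

If $\E_w=\E_{w'}$, the fibre product maps onto both factors. Hence one of its finitely many strata
has $\sum_{i\rightarrow j}\gamma_{ij}\leq\sum_i\gamma_{ii}$. There are two loops at each vertex, so
$\gamma_{ij}=0$ for every arrow $i\rightarrow j$, loops included. For such $i,j$ the conditions
$h(b)<h(b')$ and $h'(b)<h'(b')$ are then equivalent. So $F$ and $F'$ have the same stabiliser and
the same space of compatible representations. Both are described in coordinates, so $Y_w\cong Y_{w'}$
over $R_d$, over every field. Therefore $u_w=u_{w'}$.
\end{proof}

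\subsection{Acyclic quivers of infinite type}
We now show that surjectivity is the most that holds in general. For extended Dynkin quivers the
statement on $\Phi$ below is due to Hubery and Wolf \cite{Hubery,Wolf}.

\begin{proposition}\label{kernel}
Suppose that $Q$ has a full subquiver which is acyclic and not Dynkin. There is a $d\in\N^I$ such that
$\Gamma$ and $\Gamma^+$ are not injective, even over $\Q$, whenever $\Lambda$ contains some
$\lambda\geq d$. If $Q$ has no loops, then $\Phi$ is not injective either.
\end{proposition}

\begin{proof}
The quiver $Q$ has a full subquiver $Q'$ which either consists of $m\geq2$ parallel arrows
$1\rightarrow2$, or is an acyclic extended Dynkin quiver. Indeed, if the given subquiver has no
multiple arrows, take a shortest cycle in its underlying graph, or an extended Dynkin subtree if
there is no cycle. We claim that there are $e\leq d$ supported on $Q'$, and an integer $c\geq2$, with
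two properties. First, $\langle e,d-e\rangle=0$. Second, over every sufficiently large field, some
module $M$ of dimension vector $d$ has exactly $c$ submodules of dimension vector $e$.

In the first case take $d=(2,m)$, $e=(1,m-1)$ and $c=m$. Choose distinct scalars
$\alpha_1,\dots,\alpha_m$ and a basis $f_1,\dots,f_m$ at the vertex $2$. Let the $t$-th arrow send
$(y_1,y_2)$ to $(y_1-\alpha_ty_2)f_t$. The images of a line span the whole space, except for the $m$
lines $y_1=\alpha_ty_2$, whose images span a hyperplane.

In the second case let $\delta$ be the minimal imaginary root, and take $d=2\delta$, $e=\delta$ and
$c=2$. Let $M$ be the sum of two non-isomorphic simple regular modules of dimension vector $\delta$;
these exist over every sufficiently large field \cite{DR}. A submodule of dimension vector $\delta$
has defect zero and no preinjective summand. So it is regular, and it is one of the two summands.
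This proves the claim.

Put $w=\omega(d-e)\omega(e)$ and $w'=\omega(d)$. Then $Y_w$ is the variety of representations with a
subrepresentation of dimension vector $e$. It has dimension $\dim R_d+\langle e,d-e\rangle=\dim R_d$,
and $\pi_w^{-1}(M)$ is finite and non-empty. Hence $\E_w=R_d=\E_{w'}$, and so
$1_\lambda(l_w-l_{w'})\in\ker\Gamma$ and $l_w-l_{w'}\in\ker\Gamma^+$.

Suppose that $N$ times one of these elements is divisible by $q$ in the corresponding Schur
algebra, where $N$ is a non-zero integer. Evaluate at $(\lambda,M)$ over $\F_p$. Since $u_w(M)=c$ and
$u_{w'}(M)=1$, we find that $p$ divides $N(c-1)$ for all large $p$. This is a contradiction.

For $\Phi$, replace each letter $a\epsilon_i$ by $a$ letters $\epsilon_i$. This does not change $\E_w$ or
$\E_{w'}$. It multiplies $u_w$ and $u_{w'}$ by Gaussian factorials, which are $1$ modulo $q$. So the
same argument applies.
\end{proof}

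Combining Theorem \ref{finite} and Proposition \ref{kernel} with the Dynkin case of $\Phi$
\cite{Re1,Wolf}, we obtain the following classification.

\begin{corollary}
For an acyclic quiver $Q$ the following are equivalent.
\begin{itemize}
\item[(1)] $Q$ is a Dynkin quiver.
\item[(2)] $\Gamma$ is an isomorphism for every closed $\Lambda$.
\item[(3)] $\Gamma^+$ is an isomorphism for every closed $\Lambda$.
\item[(4)] $\Phi$ is an isomorphism.
\end{itemize}
\end{corollary}

\section{The composition monoid and the canonical basis}

In this section $Q$ has no loops and all words are simple. We recall Lusztig's construction
\cite[Chapters 9, 13 and 14]{LuBook}. Over $\overline{\F}_p$, the complex $L_w=R\pi_{w*}\Ql$ is a direct
sum of shifts of simple perverse sheaves. Let $\mathbf{B}_d$ be the set of those which occur for some
$w$ of degree $d$, and let $v$ act as the shift $[-1]$. The free $\Z[v,v^{-1}]$-module on
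$\mathbf{B}_d$ is the integral form of $U_d^+$. Under this identification $L_w[\dim Y_w]$ is the
monomial given by $w$, and $\mathbf{B}_d$ is the canonical basis, which does not depend on $p$. So we
can write
$$[L_w]=\sum_{b\in\mathbf{B}_d}m_{w,b}\,b$$
with coefficients $m_{w,b}\in\N[v,v^{-1}]$ which do not depend on $p$.

\begin{lemma}\label{leading}
The intersection complex $\IC(\E_w)$ belongs to $\mathbf{B}_{|w|}$. The corresponding element $b(w)$
of the canonical basis does not depend on $p$.
\end{lemma}

\begin{proof}
Let $d=|w|$. The rule $\chi(A)=\sum_n\dim H^n(R_d,A)v^n$ is $\Z[v,v^{-1}]$-linear. The polynomial
$\chi(L_w)$ is the Poincar\'e polynomial of a product of flag varieties. So it has constant term $1$
and does not depend on $p$. The $[L_w]$ span $U_d^+$ over $\Q(v)$, and hence no $\chi(b)$ depends on
$p$. In the equation
$$\chi(L_w)=\sum_b m_{w,b}\,\chi(b)$$
all coefficients are non-negative. So exactly one term has a non-zero constant coefficient. Its index
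$b(w)$ does not depend on $p$.

Decompose $L_w$ into shifts of simple perverse sheaves. The unique summand $A$ with
$H^0(R_d,A)\neq0$ is a shift of $b(w)$. Since $L_w$ has no cohomology sheaves in negative degrees,
the constant section $1$ of $\mathcal{H}^0(L_w)=\pi_{w*}\Ql$ is a section of $\mathcal{H}^0(A)$. It is
non-zero at every point of $\E_w$, so $A$ has support $\E_w$. On a dense open subset of $\E_w$, the
complex $A$ is an irreducible local system placed in one degree. This degree is $0$, and the local
system has a non-zero section, so it is trivial. Hence $b(w)=\IC(\E_w)$.
\end{proof}

\begin{theorem}\label{canonical}
Over every algebraically closed field, $\E_w=\E_{w'}$ if and only if $b(w)=b(w')$. Thus $\CM(Q)$ is
independent of the field, and $\E_w\mapsto b(w)$ embeds it in the canonical basis. The dimension of
$\ker\Phi$ in degree $d$ is the number of elements of $\mathbf{B}_d$ outside the image of this
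embedding.
\end{theorem}

\begin{proof}
Over $\overline{\F}_p$ the first statement follows from Lemma \ref{leading}. Lemma \ref{fields}(2)
extends it to all $k$. The last statement follows from Theorem \ref{reineke}, since $C_0(Q)$ has
dimension $|\mathbf{B}_d|$ in degree $d$.
\end{proof}

By Lemma \ref{fields}(1), it follows that for acyclic $Q$ the algebras $G^{\geq0}(Q,\Lambda)$ and
$G^+(Q,\Lambda)$ are also independent of $k$. By Theorem \ref{algebra}, the multiplicative basis of
$G^+(Q,\Lambda)$ is then indexed by a subset of the canonical basis. This extends the observation
with which \cite{Su} ends.

\begin{remark}
Two questions are not settled here. For quivers with oriented cycles, Theorems \ref{finite} and
\ref{loops} and Proposition \ref{kernel} do not decide in every case whether $\Gamma$ is an
isomorphism. For a wild acyclic quiver, we do not know whether $C_0(Q)$ itself has a multiplicative
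basis, coming from a finer monoid than $\CM(Q)$. For the Kronecker quiver it does, by \cite{Hubery}.
\end{remark}

\end{document}
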